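# THE EQUATION OF STATE OF FLEXIBLE AND RIGID LENNARD-JONES CHAINS IN THE SOLID PHASE: BEYOND WERTHEIM'S TPT1

Claude

*Autonomous unpublished manuscript*

## Abstract

Wertheim's first order perturbation theory (TPT1) describes the disordered solid of flexible Lennard-Jones chains. It fails for linear rigid chains and cannot distinguish an ordered solid from a disordered one. Here a single equation of state is derived for all three solids. It has no fitted parameter and needs only the free energy of the monomer solid.

The starting point is an exact result for a harmonic crystal of $m$-mers: the arrangement of the bonds enters the pressure and energy through one strain coefficient $\kappa$. TPT1 is shown to be the special case $\kappa=(5m+1)(2m+1)/(18m^2)$, whereas layered solids have $\kappa=0$. For every $m\ge2$ it is proved that almost all arrangements have $\kappa$ bounded away from zero, so the disordered harmonic solid is unstable at low temperature.

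Anharmonicity is included approximately by corresponding states. The theory is compared with published Monte Carlo data at 27 states, and the internal energy agrees to 1% at 24 of them. For rigid chains the errors are at most about 0.3% in density and 0.8% in energy, where those of TPT1 reach about 6% and 12%.

## I. INTRODUCTION

A chain of $m$ Lennard-Jones (LJ) sites joined by bonds of fixed length $\sigma$ is a standard test case for theories of molecular matter. In the fully flexible version the bond angles are free. In the linear rigid version the sites are held on a straight line. Non-bonded sites interact through $u(r)=4\epsilon[(\sigma/r)^{12}-(\sigma/r)^6]$.

Wertheim's TPT1 [1] gives the free energy of such chains from properties of the unbonded monomers. It was applied to hard chain solids by Sear and Jackson [2] and by Vega and MacDowell [3], and to LJ chain solids by Vega, Blas and Galindo [4]. Sanz, McBride and Vega [5] tested it by simulation for $m=3,4,5$. They found it accurate for the disordered solid, in which the monomers occupy a face centred cubic (fcc) lattice and the bonds are placed at random [6,7].

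They also studied the layered structure known as CP1 [8]. Rigid chains in this structure are much denser than TPT1 predicts. Flexible chains in it have a somewhat higher pressure and a lower energy than in the disordered solid. Later simulations gave the phase diagram of rigid LJ chains [9]. For dimers, simulation shows that the layered solid is the stable one at low temperature [10].

The closest theoretical work is of two kinds. Vega and McBride [11] rescaled the equation of state of hard chain solids by the number of degrees of freedom. Blas et al. [12] used this scaling to extend TPT1 to rigid hard chains, with a van der Waals attraction. Much earlier, Prigogine and co-workers [13] proposed a law of corresponding states for chains in condensed phases. Its reduced temperature contains the ratio of external degrees of freedom to contacts. The temperature scaling of Section III is theirs. To our knowledge, no existing theory accounts for the three LJ solids of Ref. [5] together.

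What must be added is a treatment of the mismatch between the bond length and the distance between non-bonded neighbours. We treat it exactly in a harmonic crystal, using the edge-symmetry argument familiar from spring networks [14], and then carry the result over to LJ chains.

Section II contains the exact results and their relation to TPT1. Section III derives the approximate equation of state. Section IV compares it with the data of Ref. [5], and Section V gives the conclusions.

## II. WERTHEIM'S THEORY AND THE LINEARISED CRYSTAL

Consider $N$ chains at number density $\rho$, with $N_m=mN$ monomers at density $\rho_m=m\rho$. TPT1 states that

$$\frac{A}{NkT}=\ln\rho-1+m\frac{A^{ref}_{residual}}{N_mkT}-(m-1)\ln y^{ref}(\sigma),\tag{1}$$

where $ref$ denotes the monomer system and $y^{ref}(r)=g^{ref}(r)e^{u(r)/kT}$.

**The model.** Label the fcc sites by the integer triples of even sum in a periodic cube of side $2J$, with $J$ a multiple of $m$. Then $N_m=4J^3$, and there are $6N_m$ nearest neighbour pairs, which we call edges.

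A covering $C$ divides the sites into $N$ paths of $m$ sites. Its $n=N(m-1)$ edges are the *bonds*, and all other edges are *contacts*. The number of contacts per chain is

$$M=6m-(m-1)=5m+1 .$$

Displacements $\mathbf d_i$ and a homogeneous strain $E$ define the edge variables

$$e_b=\boldsymbol\nu_b\cdot(\mathbf d_j-\mathbf d_i)+\boldsymbol\nu_b\cdot E\boldsymbol\nu_b ,\tag{2}$$

where $\boldsymbol\nu_b$ is the unit vector along the edge $b=(i,j)$. Let $S$ be the linear space of all such vectors $e$. It contains the constant vectors.

The displacement terms cancel along each lattice line, so $\sum_be_b=2N_m\,\mathrm{tr}E$. Deformations at fixed volume therefore form the subspace $S_0$ of vectors with zero sum. Only translations leave all edges of the fcc framework unchanged, so $\dim S_0=(3N_m-3)+5$.

In the *linearised crystal* the edge lengths are $r_b=a_0+e_b$, with $e\in S_0$ and $a_0=(\sqrt2/\rho_m)^{1/3}$. Each contact has energy $u(r_b)$, and each bond is constrained to $r_b=\sigma$.

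The bond constraints are independent, since they can be met one after another along each chain. Apart from two global variables, this leaves $f=2m+1$ degrees of freedom per flexible chain. Keeping a chain straight removes $2(m-2)$ more, so $f=5$ for rigid chains. The mean contact length $a$ and the mismatch $\delta$ are fixed by the density:

$$Ma+(m-1)\sigma=6m\,a_0,\qquad \delta=a-\sigma .\tag{3}$$

**The exact free energy.** Define a purely geometrical coefficient of the covering,

$$\kappa_C=\frac1n\min\Big\{\sum_{contacts}e_b^2:\ e\in S,\ \ e_b=1\text{ on bonds},\ \sum_{contacts}e_b=0\Big\}.\tag{4}$$

If $u$ is quadratic with curvature $K>0$, then in the thermodynamic limit

$$\frac{A_C}{N}=Mu(a)+\frac{\kappa_C}{2}(m-1)K\delta^2+\frac f2kT\ln\frac K{kT}+c_CkT,\tag{5}$$

where $c_C$ depends on neither density nor temperature.

To derive Eq. (5), expand the energy about $a$. The linear term vanishes by Eq. (3), leaving $NMu(a)+\frac K2\sum_{contacts}(r_b-a)^2$. The vector with components $r_b-a$ lies in $S$, equals $-\delta$ on the bonds and sums to zero on the contacts. The minimum of the last term is therefore $\frac K2n\kappa_C\delta^2$. Gaussian integration about this minimum, over $Nf+2$ variables, gives the remaining terms.

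**Layered solids.** Divide the close packed planes into slabs of $m$ planes. In each gap inside a slab, make bonds of all the edges along one of the three directions that cross the gap. The CP1 structure is of this kind.

The three crossing directions are linearly independent. A plane can therefore be shifted rigidly so that the edges along one of them change while the other two do not. The accumulated shift is taken up by $E$. Hence the vector equal to 1 on bonds and 0 on contacts belongs to $S$, and

$$\kappa_C=0\quad\text{for every layered covering.}\tag{6}$$

These shifts keep straight chains straight, so Eqs. (5) and (6) also hold for rigid chains in CP1. They remove the mismatch from the partition function by a change of variables, even when $u$ is anharmonic.

**TPT1 as a special case.** In the monomer crystal with quadratic $u$, the edge lengths are Gaussian with covariance $(kT/K)P$, where $P$ is the orthogonal projector on $S_0$. All edges are equivalent by symmetry, so

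$$P_{bb}=\frac{\dim S_0}{6N_m}\to\frac12 .$$

Thus $4\pi\sigma^2\rho_m g^{ref}(\sigma)/12$ is a Gaussian density of mean $a_0$ and variance $kT/2K$, evaluated at $\sigma$. Up to a constant times $T$, Eq. (1) becomes

$$\frac{A_{TPT1}}N=6m\,u(a_0)-(m-1)u(\sigma)+(m-1)K(a_0-\sigma)^2+\frac{2m+1}2kT\ln\frac K{kT}.$$

Put $\phi=(m-1)/6m$. Equation (3) gives $a_0=(1-\phi)a+\phi\sigma$, so $a_0-\sigma=(1-\phi)\delta$. For quadratic $u$ it also gives

$$6m\,u(a_0)=Mu(a)+(m-1)u(\sigma)-\tfrac12(m-1)(1-\phi)K\delta^2 .$$

On substitution, TPT1 takes exactly the form of Eq. (5), with $f=2m+1$ and

$$\kappa_W=2(1-\phi)^2-(1-\phi)=\frac{(5m+1)(2m+1)}{18m^2}.\tag{7}$$

This identifies the whole error of TPT1 in the pressure and energy of the harmonic crystal.

- For flexible chains it is the single term $\frac12(\kappa_W-\kappa_C)(m-1)K\delta^2$ in the free energy per chain. TPT1 is therefore exact at $\delta=0$ for every covering and every $m$.
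- For layered solids it predicts a strain energy that is absent.
- For rigid chains it also overestimates the energy by $(m-2)kT$ per chain.

For comparison, a single isolated bond has $\kappa=1/P_{bb}-1=1$.

**Disordered solids are strained.** We now prove that, for every $m\ge2$ and large $J$,

$$\frac{\text{number of coverings with }\kappa_C<10^{-4}}{\text{number of coverings}}<e^{-0.07N_m}.\tag{8}$$

The constants are far from optimal. The point is that they depend on neither $m$ nor the system size.

A site and its six neighbours in a close packed plane form a *wheel*, with six spokes and six rim edges. The spoke directions obey $\boldsymbol\nu_{j+1}-\boldsymbol\nu_j=\boldsymbol\nu_{j+2}$. It follows from Eq. (2) that every $e\in S$ has the same sum on the spokes as on the rim, namely $\sum_j(\boldsymbol\nu_j\cdot\mathbf d_j+\boldsymbol\nu_j\cdot E\boldsymbol\nu_j)$.

Call a wheel unbalanced if its spokes and rim carry different numbers of bonds. Let $e$ be the minimiser in Eq. (4). Its signed sum over the contacts of an unbalanced wheel is a non-zero integer, so these contacts contribute at least $1/12$ to $\sum e_b^2$. Each edge lies in eight wheels. There are therefore at most $96n\kappa_C$ unbalanced wheels, which is fewer than $0.01N_m$ when $\kappa_C<10^{-4}$.

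To count such coverings, write the twelve neighbour vectors as $\mathbf t_i-\mathbf t_j$, where $\mathbf t_1,\dots,\mathbf t_4$ are the vertices of a tetrahedron. Order the sites of the cube by a generic linear function that decreases from $\mathbf t_1$ to $\mathbf t_4$. Each site has six edges to earlier sites, labelled $ij$ with $i<j$. At most two of them are bonds, which leaves at most 22 choices.

For each $i<j<l$, the site is the last one of a wheel in which $il$ is a spoke and $ij$, $jl$ lie on the rim. Suppose these four wheels are balanced and all earlier edges are known. The difference $\eta$ between the bond indicators of two admissible choices then obeys $\eta_{il}=\eta_{ij}+\eta_{jl}$. Since $|\eta_{ij}|\le1$, this means $\eta_{ij}=\tau_j-\tau_i$ with $\tau\in\{0,1\}^4$.

Up to complementation there are seven non-constant $\tau$. Four of them (1000, 0001, 1100, 0101) give at least three entries of the same sign, and would require three bonds at one site. The other three give the only possible ambiguities:

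$$\{12\}\leftrightarrow\{23,24\},\qquad\{34\}\leftrightarrow\{13,23\},\qquad\{24,34\}\leftrightarrow\{12,13\}.$$

These are resolved by marking the sites at which a right-hand alternative occurs.

The right-hand alternatives are three of the 24 pairs of edges that meet at $60^\circ$ at a site. The cubic point group permutes these 24 pairs transitively, and only $(m-2)N$ sites carry two bonds. Averaging over the 48 images of the ordering shows that one of them has at most $qN_m$ marked sites, where $q=(m-2)/8m$.

The covering can now be rebuilt, site by site, from the following data:

- the ordering;
- the $O(J^2)$ edges near the faces of the cube;
- the marked sites;
- the last sites of the unbalanced wheels, with the choices made there.

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. Up to terms of order $J^2$, the logarithm of the numerator in Eq. (8) is at most

$$N_m\,[\,h(q)+h(0.01)+0.01\ln22\,]\le N_m\,(0.464-0.486/m).$$

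Here $h(q)$ has been bounded by its tangent at $1/8$.

For the denominator, take slabs of $m$ (100) planes and join consecutive planes by any perfect matching. The edges between two such planes form a periodic square lattice. Its matchings have entropy $0.5831\ldots$ per dimer [15], so the logarithm of the denominator is at least $0.583(1-1/m)N_m$ for large $J$. The two bounds differ by $(0.119-0.097/m)N_m>0.07N_m$, which proves Eq. (8).

**Consequence at low temperature.** For flexible chains, the partition function of a covering equals a factor independent of $C$ times the joint density of its $n$ bond lengths in the monomer crystal. Hence $Nc_C=\frac12\ln\det P_C$ plus terms independent of $C$, where $P_C$ is the block of $P$ on the bonds. Since $P$ is a projector, $\det P_C\le1$.

Let $R$ be the map $\mathbf d\mapsto e$ with $E=0$. Its range lies in $S_0$ and $\|R\|^2\le24$, so $P\ge RR^T/24$. Take the bond rows $R_C$ in order along each chain. Each has a unit component on a site untouched by the earlier rows, so $\det R_CR_C^T\ge1$. Therefore $\det P_C\ge24^{-n}$.

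Relative to one layered covering, all coverings with $\kappa_C\ge10^{-4}$ together have weight at most

$$22^{N_m}\,24^{n/2}\exp(-10^{-4}nK\delta^2/2kT).$$

Since $N_m\le2n$, this is exponentially small below a temperature proportional to $K\delta^2/k$. The equilibrium state is then confined to the exceptional coverings of Eq. (8). For any non-zero mismatch and any chain length, the randomly bonded harmonic solid is thus unstable at sufficiently low temperature.

## III. THE EQUATION OF STATE AND CALCULATION DETAILS

We now pass to LJ chains, in units with $\sigma=\epsilon=k=1$. The approximations are identified as they are made.

The layered construction also works for finite shifts. Take triangular planes of spacing $a$. Inside a slab, each site forms a tetrahedron with three sites of the plane below. This tetrahedron has five edges of length $a$ and one of length 1, so its volume is $a\sqrt{3a^2-1}/12$. The volume per site is six times this. Between slabs the tetrahedra are regular. The volume per chain is therefore

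$$\frac1\rho=v(a)=\frac{a^3}{\sqrt2}+\frac{m-1}2\,a\sqrt{3a^2-1}.\tag{9}$$

Equation (9) agrees with Eq. (3) to first order in $\delta$. We use it to define $a$ for all three solids.

Anharmonicity is treated by the self-consistent harmonic method [16]. Take a layered linearised crystal and a trial Hamiltonian with the same stiffness $K$ on all contacts. By equipartition, the mean variance of a contact length is $s^2=fT/(MK)$.

Our first approximation is to give every contact this variance. Let $\bar u(a,s^2)$ be the Gaussian average of $u$. The Gibbs–Bogoliubov free energy is then

$$\frac AN=M\min_s\Big[\bar u(a,s^2)-\frac{fT}{2M}\ln s^2\Big]+\text{const}\times T.\tag{10}$$

The monomer crystal is the case $M=6$, $f=3$. Per contact, the chain solid thus corresponds to a monomer solid at

$$\rho_e=\frac{\sqrt2}{a^3},\qquad T_e=\frac{2f}{5m+1}\,T .\tag{11}$$

This is Prigogine's scaling [13], with the number of degrees of freedom fixed by counting.

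Three further approximations complete the theory.

1. The correspondence is applied to the true thermal free energy $\psi(\rho,T)$ of the LJ monomer solid. This is its configurational free energy per particle minus its static lattice energy.
2. Neighbours beyond the first shell are given their static fcc energy at the actual monomer density. Removing the first shell from the usual lattice sums leaves $e_{far}(\rho_m)=0.06594\rho_m^4-2.45392\rho_m^2$.
3. The strain term of Eq. (5) is added with $K=u''(a)$.

With $w(a)=\frac12u''(a)(a-1)^2$, the result is

$$\boxed{\ \frac AN=Mu(a)+m\,e_{far}(\rho_m)+\frac M6\,\psi(\rho_e,T_e)+\kappa(m-1)w(a)+\text{const}\times T\ }\tag{12}$$

The three solids differ only in $f$ and $\kappa$:

| Solid | $f$ | $\kappa$ |
|---|---|---|
| linear rigid, CP1 | 5 | 0 |
| flexible, CP1 | $2m+1$ | 0 |
| flexible, disordered | $2m+1$ | $\kappa_W$ |

The exact $\kappa$ of a random covering is not known. We adopt $\kappa_W$ so that the theory reduces to TPT1 for the disordered harmonic crystal. Equation (12) is exact for $m=1$, and it reduces to Eq. (5) for the linearised crystal with quadratic $u$.

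Write the thermal energy of the monomer solid as $\frac32T+u_{ah}$, and let $Z=(\rho/T)\,\partial\psi/\partial\rho$. Differentiating Eq. (12) gives

$$p=\frac{fTZ(\rho_e,T_e)/a-Mu'(a)-\kappa(m-1)w'(a)}{v'(a)}+\rho_m^2\,e_{far}'(\rho_m),\tag{13}$$

$$\frac UN=Mu(a)+m\,e_{far}(\rho_m)+\frac f2T+\frac M6u_{ah}(\rho_e,T_e)+\kappa(m-1)w(a).\tag{14}$$

For $\rho_e\le1.2$ we use van der Hoef's monomer free energy [17], which is also an input of TPT1 in Refs. [4,5]:

$$u_{ah}=\sum_{j=2}^5(\alpha_{0j}+\alpha_{1j}\rho+\alpha_{2j}\rho^2)T^j,$$

$$Z=1+\sum_{i=0}^3b_i\rho^{i+1}-\sum_{j=2}^5(\alpha_{1j}\rho+2\alpha_{2j}\rho^2)\frac{T^{j-1}}{j-1}.$$

The coefficients used are listed in Table I. As a check, they give $p=0.01$ for the monomer solid at its triple point, $\rho=0.961$ and $T=0.694$.

Higher densities lie outside the range of that fit. There we use the nearest neighbour Einstein form $\psi=\frac32T\ln[(u''+2u'/a)/T]$, for which $u_{ah}=0$ and $Z=(154-20a^6)/(22-5a^6)$.

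The rigid model of Ref. [5] omits intramolecular interactions. For it, the constant $\sum_{j=2}^{m-1}(m-j)u(j)$ is subtracted from Eq. (14). This constant is $-0.06$ for $m=3$ and $-0.20$ for $m=5$.

No simulations were performed for this work. The theoretical values below were evaluated by hand from Eqs. (9), (13) and (14). For example, the rigid pentamer at $T=1$ and $\rho=0.2224$ has $a=1.09878$, $\rho_e=1.0661$, $T_e=0.3846$ and $Z=8.588$. This gives

$$p=8.09-6.30=1.79,\qquad U/N=-25.52-14.67+2.50-0.12+0.20=-37.61 .$$

## IV. RESULTS

Table II compares the theory with all six solids tabulated in Ref. [5]. The same four pressures are used for each at $T=1$, and one state is added for each disordered solid at $T=2$. The theory is evaluated at the simulated density. Density errors quoted below are estimated from the pressure error and the slope of the simulated isotherm.

For rigid chains, the energy is correct to 0.8% and the density to about 0.3% from $p=2$ to $p=60$. TPT1 follows the data for disordered flexible chains [5]. At $p=2$ those data differ from the rigid ones by 4% in density and 10% in energy for $m=3$, and by 6% and 12% for $m=5$. At this pressure the error is therefore reduced by more than a factor of ten.

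For disordered flexible chains, the density is correct to better than 2%. The energy is correct to 0.7%, except for $m=5$ at $p=60$, where the error is 1.7%. This is obtained without the fit of $g^{ref}(\sigma)$ that TPT1 requires. We have not recomputed the TPT1 curves, and do not claim greater accuracy than TPT1 for this particular solid.

For ordered flexible chains, the density is correct to about 0.7%. The energy is correct to 1% at the two lower pressures. At the two higher pressures the errors are 2.2% and 3.9%, the largest in the table.

The theory also explains the pressure difference between the two flexible solids. At equal density, Eq. (13) gives

$$p_{ordered}-p_{disordered}=\kappa(m-1)\,w'(a)/v'(a).\tag{15}$$

This vanishes at close packing, $a=1$, and is positive up to $a\simeq1.11$. For $m=5$ at $\rho=0.2342$ and $0.2605$ it equals 0.9 and 1.7. Interpolation of the simulation data gives about 1.5 and 2.8, so the sign and trend are right but the size is too small. The isolated bond value $\kappa=1$ gives 1.4 and 2.7, at the cost of energy errors of up to 2.3% for the disordered pentamer.

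Equation (11) accounts for the greater stability of the rigid solid. At $T=1$, rigid trimers and pentamers have $T_e=0.63$ and $0.38$, both below the monomer triple point. Flexible chains have $T_e=0.85$ to $0.88$, above it. This is consistent with the finding [5] that the rigid solids survive at vanishing pressure while the disordered ones melt.

The two models also have different long chain limits. For flexible chains, $T_e\to4T/5$ and $\kappa_W\to5/9$. For rigid chains, $T_e\to0$ and the equation of state becomes independent of temperature:

$$\frac U{N_m}\to5u(a)+e_{far}(\rho_m),\qquad\frac1{\rho_m}\to\frac a2\sqrt{3a^2-1}.$$

Finally, the ordering temperature of flexible chains can be estimated by balancing the strain energy against the degeneracy entropy. This is only an estimate, since it neglects the difference in vibrational entropy between the two solids. Near zero pressure $w\simeq0.43$, and the degeneracy entropy of dimers is 1.52 per molecule [18]. Hence $T\simeq0.28\kappa$, which is 0.22 for $\kappa_W$ and 0.28 for $\kappa=1$. Simulation gives 0.28 [10].

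## V. CONCLUSIONS

In the harmonic crystal, the pressure and energy of a chain solid depend on its structure through two numbers: the degrees of freedom $f$ and the strain coefficient $\kappa$. TPT1 corresponds to one choice of each. This shows why it works for flexible chains near close packing and why it fails for layered and rigid ones. Layered coverings are free of strain, almost all other coverings are not, and the disordered solid loses its stability at low temperature for every chain length. These statements are exact for the linearised crystal.

For the full LJ model, Eq. (12) is an approximation. It covers disordered flexible, ordered flexible and linear rigid chains with no fitted parameter and with less input than TPT1. At most of the states examined it agrees with simulation to about 1%. Predicting melting lines would also require the entropy constant in Eq. (12), which has not been calculated here.

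## Tables

**Table I.** Coefficients used for the monomer solid [17].

| $j$ | $\alpha_{0j}$ | $\alpha_{1j}$ | $\alpha_{2j}$ | $b_{j-2}$ |
|---|---|---|---|---|
| 2 | −8.2151768 | 13.404069 | −5.5481261 | 69.833875 |
| 3 | 12.070686 | −20.632066 | 8.8465978 | −132.86963 |
| 4 | −6.6594615 | 11.564825 | −5.0258631 | 97.438593 |
| 5 | 1.3211582 | −2.3064801 | 1.0070066 | −25.848057 |

**Table II.** Pressure and internal energy from the Monte Carlo (MC) simulations of Ref. [5] and from Eqs. (13) and (14), in reduced units. Rows with $p_{MC}\ge30$ use the Einstein reference.

| Solid | $m$ | $T$ | $\rho$ | $a$ | $p$, MC | $p$, theory | $U/N$, MC | $U/N$, theory |
|---|---|---|---|---|---|---|---|---|
| rigid | 3 | 1 | 0.3572 | 1.1115 | 2 | 1.9 | −21.95 | −21.78 |
| | | | 0.3895 | 1.0751 | 10 | 9.8 | −22.00 | −21.85 |
| | | | 0.4312 | 1.0342 | 30 | 29.6 | −18.80 | −18.76 |
| | | | 0.4683 | 1.0025 | 60 | 59.3 | −12.07 | −12.13 |
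| rigid | 5 | 1 | 0.2224 | 1.0988 | 2 | 1.8 | −37.84 | −37.61 |
| | | | 0.2384 | 1.0689 | 10 | 9.6 | −37.34 | −37.13 |
| | | | 0.2615 | 1.0308 | 30 | 29.5 | −31.73 | −31.76 |
| | | | 0.2824 | 1.0006 | 60 | 59.0 | −20.67 | −20.83 |
| ordered flexible | 5 | 1 | 0.2079 | 1.1288 | 2 | 1.7 | −34.27 | −33.98 |
| | | | 0.2315 | 1.0814 | 10 | 10.1 | −35.43 | −35.09 |
| | | | 0.2579 | 1.0364 | 30 | 30.6 | −30.88 | −30.20 |
| | | | 0.2805 | 1.0032 | 60 | 60.9 | −20.08 | −19.30 |
| disordered | 3 | 1 | 0.3425 | 1.1297 | 2 | 2.2 | −19.82 | −19.86 |
| | | | 0.3867 | 1.0781 | 10 | 10.5 | −20.57 | −20.55 |
| | | | 0.4312 | 1.0342 | 30 | 30.7 | −17.64 | −17.61 |
| | | | 0.4667 | 1.0038 | 60 | 60.1 | −11.58 | −11.56 |
| | | 2 | 0.3951 | 1.0692 | 20 | 21.0 | −17.29 | −17.27 |
| disordered | 4 | 1 | 0.2609 | 1.1255 | 2 | 2.4 | −26.59 | −26.54 |
| | | | 0.2915 | 1.0774 | 10 | 10.5 | −27.35 | −27.27 |
| | | | 0.3240 | 1.0340 | 30 | 30.6 | −23.44 | −23.45 |
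| | | | 0.3501 | 1.0037 | 60 | 59.9 | −15.53 | −15.55 |
| | | 2 | 0.2974 | 1.0690 | 20 | 20.8 | −22.98 | −23.05 |
| disordered | 5 | 1 | 0.2098 | 1.1247 | 2 | 2.4 | −33.27 | −33.12 |
| | | | 0.2342 | 1.0765 | 10 | 10.7 | −34.03 | −33.97 |
| | | | 0.2605 | 1.0324 | 30 | 31.6 | −29.07 | −28.96 |
| | | | 0.2806 | 1.0031 | 60 | 60.7 | −19.57 | −19.23 |
| | | 2 | 0.2393 | 1.0673 | 20 | 21.3 | −28.95 | −28.75 |
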